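\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled]{algorithm2e}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]

\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\ALG}{ALG}
\DeclareMathOperator{\OPT}{OPT}
\DeclareMathOperator{\opt}{opt}
\DeclareMathOperator{\Rad}{Rad}
\DeclareMathOperator{\Gau}{Gau}
\DeclareMathOperator{\tail}{tail}

\title{One Sample Suffices for Online Metric Matching\\ in the Prophet Secretary Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In online metric matching, $n$ requests appear one by one in a metric space that contains $n$ servers. Each request must at once be given a free server, at a cost equal to their distance. It was recently shown that every metric admits a constant competitive ratio when the requests are independent and identically distributed. If each request has its own distribution, a constant ratio is impossible in adversarial order, even on the line. In uniformly random order, known as the prophet secretary model, the best previous bound we know for general metrics is $O(\log n)$.

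We show that the optimal ratio in the prophet secretary model is bounded by an absolute constant, for all metrics and all distributions. Our algorithm runs in polynomial time and needs only one sample from each distribution. As in individually fair prophet inequalities, it lets the samples stand in for the requests that have not yet arrived. The analysis rests on a new inequality: if the edges of a graph drawn in a metric space are oriented at random, then keeping each edge with probability $p$ shrinks the expected cost of matching heads to tails by a factor $O(p^c)$, for an absolute constant $c>0$. We also show that the single-sample ratio rises to $\Omega(\log n)$ if the algorithm is not told which distribution each request came from.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Online metric matching models the dispatch of resources to demand that is revealed over time. Giving a request the nearest free server is cheap now, but may force a later request to travel far. Gupta, Guruganesh, Peng and Wajc~\cite{GGPW} asked whether knowing the request distribution reduces this loss to a constant factor in every metric. For i.i.d.\ requests, three recent papers answer yes~\cite{FK,FMV,Eleven}. Here we study requests that are independent but not identically distributed, which is the usual assumption in the theory of prophet inequalities.

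Our use of samples resembles that in the double-sample stopping rule of Arsenis and Kleinberg~\cite{AK}. That rule consults the true values of candidates who have already arrived and independent samples for the others. The resulting profile has the same law at every step, however much the individual distributions differ. They use this invariance to make hiring probabilities fair. We use stand-in samples to keep the free servers in the right places. Two examples show what is needed.

\begin{example}
A car service has $n$ cars and $n$ regular customers, and it knows where each customer was last picked up. It could reserve a car for each customer on the basis of that location. Suppose, though, that there are two depots at distance $1$ with $n/2$ cars each, and every customer appears at a uniformly random depot. Reservations then cost $n/2$ in expectation, while the optimum costs $\Theta(\sqrt n)$. A good algorithm must let the deviations of different customers cancel.
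\end{example}

\begin{example}
The service could instead treat its customers as i.i.d.\ draws from their average distribution. Suppose now that the cars are at $n$ points at mutual distance $1$, and customer $i$ always appears at point $i$. The optimum is $0$, but the optimum of the averaged instance is $\Theta(n)$. So a guarantee for the averaged instance does not transfer, even when the order of arrival is random.
\end{example}

These examples lead to three questions.
\begin{enumerate}
\item \textbf{Is a constant ratio possible without identical distributions?}
In adversarial order it is not. The $\Omega(\sqrt{\log n})$ lower bound of Peserico and Scquizzato~\cite{PS} draws each request independently from a prescribed interval of the line. We prove that in random order it is possible, in every metric space (Theorem~\ref{thm:main}). To our knowledge, the best earlier bound for this model in general metrics was the $O(\log n)$ that follows from Raghvendra's algorithm~\cite{Rag}, even with full knowledge of the distributions. Our constant is very large, and we do not improve the known constants for the i.i.d.\ case.

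\item \textbf{How quickly does the cost of uncertainty fall as requests run out?}
Section~\ref{sec:alg} bounds the cost of our algorithm by a sum with one term for each halving of the number of outstanding requests. On a tree the terms decay geometrically, as one sees edge by edge, but embedding a general metric in a tree loses a factor $\log n$. Sections~\ref{sec:spanner}--\ref{sec:ratio} prove geometric decay in every metric (Theorem~\ref{thm:subsample}). We replace random signs by Gaussians and observe that the contribution of each request is then a distance in a nonnegative combination of cuts. The main work is to show that such a combination cannot concentrate on a small random set of edges.

\item \textbf{How much must the algorithm know?}
One sample per distribution is enough. With no samples the ratio is $\Theta(\log n)$~\cite{Rag}, because the distributions may be point masses. Section~\ref{sec:impossible} shows that with one sample the ratio is still $\Omega(\log n)$ if requests arrive without their identities. We leave open whether identities are needed when the distributions are fully known.
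\end{enumerate}

\subsection{Related Work}

For adversarial requests the optimal deterministic ratio is $2n-1$~\cite{KP,KMV}, and randomization gives $O(\log^2 n)$~\cite{BBGN}. For i.i.d.\ requests, the Fair-Bias algorithm of~\cite{GGPW} was first shown to be $O((\log\log\log n)^2)$-competitive. Constant ratios are proved in~\cite{FK,FMV,Eleven}, the last of which obtains $11$. Fan and Kang~\cite{FK} also cover an unknown common distribution, through a reduction of Harada~\cite{Har}. The SOAR algorithm of Chen, Kanoria, Kumar and Zhang~\cite{CKKZ} simulates future i.i.d.\ requests by samples. The analyses of Fair-Bias and SOAR use the fact that all requests have the same law.

Closest to our setting, Li, Vitercik and Yang~\cite{LVY} allow distinct distributions with one sample each. They obtain a constant ratio for smooth distributions on $[0,1]^D$ with $D\ne2$, where the constant depends on $D$ and on the smoothness. They need neither random order nor identities, while we need no assumption on the metric or the distributions. Like Yang and Yu~\cite{YY}, they use the samples as virtual servers. We do so too, but we reset the virtual servers in every phase. The prophet secretary model was introduced for stopping problems in~\cite{EHLM}, and the symmetry between a value and its sample is central to~\cite{RWW}.

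Several of our tools are borrowed. The analysis of a single phase is in the spirit of Gairing and Klimm's analysis of the greedy algorithm~\cite{GK}. Lemma~\ref{lem:spanner} is a version of the principle that sparse cluster graphs yield light spanners~\cite{CW,BLW,LS}; we prove the form we need. Section~\ref{sec:cuts} uses a $K$-functional from interpolation theory, ball growing~\cite{Awe}, parity sketches~\cite{KOR}, and an information bound of the kind given by Russo and Zou~\cite{RZ}. The final comparison of Gaussians with signs is a standard truncation argument from Banach space theory.

\section{Preliminaries}
\label{sec:prelim}

An instance consists of a separable metric space with distance $d$, a multiset $S$ of $n$ servers, and distributions $\F_1,\dots,\F_n$. Requests $X_i\sim\F_i$, samples $Y_i\sim\F_i$ and a uniformly random permutation $\pi$ are all drawn independently. The algorithm starts with $S$ and $Y_1,\dots,Y_n$. At step $t$ it sees the index $\pi(t)$ and the point $X_{\pi(t)}$, and it irrevocably assigns this request to a free server. Its total distance is $\ALG$.

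For multisets of equal size, $\opt(\cdot,\cdot)$ is the cost of a cheapest perfect matching between them. Write $X_I=(X_i)_{i\in I}$, and similarly $Y_I$. The benchmark is $\OPT=\opt(S,X_{[n]})$, which we assume has finite mean. An algorithm is \emph{$C$-competitive} if $\E[\ALG]\le C\,\E[\OPT]$ on every instance. Throughout, $O(\cdot)$ and $\Omega(\cdot)$ hide only absolute constants.

\paragraph{The transport norm.}
For a finite set of points $V$ and $z\in\mathbb{R}^V$ with coordinate sum zero, let
\[
\|z\|=\max\{\langle z,\varphi\rangle:\ |\varphi(x)-\varphi(y)|\le d(x,y)\text{ for all }x,y\in V\}.
\]
By linear programming duality, this is the cost of a cheapest flow with net supplies $z$. In particular $\opt(A,A')=\|\one_A-\one_{A'}\|$, where $\one_A$ counts multiplicities.

\paragraph{Graphs.}
A \emph{graph} on $V$ is a finite multiset of pairs of points. Loops contribute nothing below and are ignored. For a function $\rho$ on pairs, $\rho(G)=\sum_{e\in G}\rho(e)$. The random graph $G_p$ keeps each edge of $G$ independently with probability $p$. For $e=\{x,y\}$ let $m_e=\one_x-\one_y$, with either orientation. Define
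\[
\Rad(G)=\E\Big\|\sum_{e\in G}\zeta_em_e\Big\|,\qquad
\Gau(G)=\E\Big\|\sum_{e\in G}g_em_e\Big\|,
\]
where the $\zeta_e$ are independent uniform signs and the $g_e$ are independent standard Gaussians. By Jensen's inequality, neither quantity decreases when edges are added, and $\Rad(G)\le\sqrt{\pi/2}\,\Gau(G)$.

A \emph{cut metric} on $V$ is a function $\rho(x,y)=\sum_{A\subseteq V}y_A|\one_A(x)-\one_A(y)|$ with all $y_A\ge0$. A forest $T$ on $V$ \emph{connects} $G$ if the ends of each edge of $G$ lie in the same tree of $T$. It need not be a subgraph of $G$.

\begin{lemma}
\label{lem:forest}
Every graph $G$ is connected by a forest $T$ with $d(T)\le3\Gau(G)$.
\end{lemma}
\begin{proof}
We use the following theorem on Steiner forests~\cite{AKR,GW}. Suppose capacities $c_e\ge0$ on pairs give capacity at least $1$ to every cut that separates the ends of some edge of $G$. Then some forest $T$ connecting $G$ has $d(T)\le2\sum_ec_ed(e)$.

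Let $c_e$ be the expected amount carried by $e$ in a cheapest flow for $z=\sum_{e\in G}\zeta_em_e$. Then $\sum_ec_ed(e)=\Rad(G)$. If $A$ separates the ends of an edge, its cut has capacity at least $\E|\langle z,\one_A\rangle|\ge1$. Hence $d(T)\le2\Rad(G)\le3\Gau(G)$.
\end{proof}

\begin{lemma}
\label{lem:entropy}
Let $\xi$ be a vector of independent, mean-zero random variables in $[-1,1]$. Let $J$ be a random variable with finitely many values and entropy $\mathcal H(J)$ nats, possibly dependent on $\xi$. If the vector $a_J$ is a function of $J$, then $\E\langle\xi,a_J\rangle\le\sqrt{2\,\mathcal H(J)\,\E|a_J|_2^2}$.
\end{lemma}
\begin{proof}
Fix $t>0$, and put $p_j=\Pr[J=j]$ and $U_j=t\langle\xi,a_j\rangle-t^2|a_j|_2^2/2$. Hoeffding's lemma gives $\E e^{U_j}\le1$, so $\E[p_Je^{U_J}]\le\sum_jp_j\E e^{U_j}\le1$. By Jensen's inequality, $\E U_J\le\mathcal H(J)$. Now optimize over $t$.
\end{proof}

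\section{A Single-Sample Matching Algorithm}
\label{sec:alg}

Algorithm~\ref{alg:main} works in phases. Each phase begins by attaching the free servers to the samples of the outstanding requests. It then serves half of those requests greedily, with the samples as virtual servers.

\begin{algorithm}[ht]
\caption{Single-sample online matching}
\label{alg:main}
\KwData{servers $S$, samples $Y_1,\dots,Y_n$}
\While{some request has not arrived}{
Let $I$ be the set of indices of the requests that have not arrived.\\
Compute a cheapest perfect matching $M$ between $Y_I$ and the free servers.\\
Mark all of $Y_I$ as unused.\\
\For{each of the next $\lceil|I|/2\rceil$ requests $X_i$}{
Find the nearest unused sample in $Y_I$ and mark it as used.\\
Assign $X_i$ to the partner of that sample under $M$.
}}
\end{algorithm}

A sample that is used in one phase returns in the next if its own request is still outstanding. Ties are broken by index, and the running time is $O(n^3)$.

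Let $I_j$ be the set $I$ in phase $j=0,1,\dots$. It is a uniformly random set of size $\lfloor n/2^j\rfloor$, independent of all the points. Put $\Phi_j=\opt(X_{I_j},Y_{I_j})$. Let $c_j$ be the total distance from the requests served in phase $j$ to the samples they use.

\begin{lemma}
\label{lem:phase}
$\E c_j\le\E\Phi_j$.
\end{lemma}
\begin{proof}
Condition on all the points and on $I_j$, and let $k=|I_j|$. When $m$ requests remain, let $\Psi_m$ be the cost of a cheapest matching between them and the $m$ unused samples. The next request is uniform among them, so its distance to the nearest unused sample has conditional mean at most $\Psi_m/m$. By the triangle inequality for $\|\cdot\|$, the increase from $\Psi_m$ to $\Psi_{m-1}$ is at most that distance. Thus $\E\Psi_{m-1}\le(1+1/m)\E\Psi_m$, which gives $\E\Psi_m\le\Phi_j(k+1)/(m+1)$. Therefore
\[
\E c_j\le\Phi_j\sum_{m=\lfloor k/2\rfloor+1}^{k}\frac{k+1}{m(m+1)}
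=\Phi_j\Big(\frac{k+1}{\lfloor k/2\rfloor+1}-1\Big)\le\Phi_j.\qedhere
\]
\end{proof}

\begin{lemma}
\label{lem:reduction}
Let $G$ be the random graph with edges $\{X_i,Y_i\}$, $i\in[n]$. Then $\E\Rad(G)\le2\,\E[\OPT]$, and
\[
\E[\ALG]\le\E[\OPT]+8\sum_{j\ge0}\E\Rad(G_{2^{-j}}).
\]
\end{lemma}
\begin{proof}
Let $D_j$ be the cost of $M$ in phase $j$, and let $u_j$ be the part of it due to the samples that get used. The phase costs at most $c_j+u_j$. At its end:
\begin{itemize}
\item the free servers can be matched to the unused samples at cost $D_j-u_j$;
\item the unused samples can be matched to $X_{I_{j+1}}$ at cost at most $\Phi_j+c_j$;
\item $X_{I_{j+1}}$ can be matched to $Y_{I_{j+1}}$ at cost $\Phi_{j+1}$.
\end{itemize}
Hence $D_{j+1}\le D_j-u_j+c_j+\Phi_j+\Phi_{j+1}$, where all quantities are zero after the last phase. Summing gives $\ALG\le D_0+2\sum_j(c_j+\Phi_j)$. Since $\E D_0=\E[\OPT]$, Lemma~\ref{lem:phase} yields
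\[
\E[\ALG]\le\E[\OPT]+4\sum_j\E\Phi_j.
\]

Exchanging any set of requests with their samples leaves the joint law unchanged. So we may give the terms of $\sum_{i\in I_j}(\one_{X_i}-\one_{Y_i})$ independent signs. It follows that $\E\Phi_j$ is the expected value of $\Rad$ on a uniformly random set of $k=|I_j|$ of the $n$ pairs. A binomial variable with integer mean $k$ is at least $k$ with probability at least $1/2$. By monotonicity,
\[
\E\Phi_j\le2\,\E\Rad(G_{k/n})\le2\,\E\Rad(G_{2^{-j}}).
\]
Finally, $\E\Rad(G)=\E\Phi_0\le2\,\E[\OPT]$, by the triangle inequality through $S$.
\end{proof}

It remains to show that $\E\Rad(G_p)\le O(p^c)\Rad(G)$ for every fixed graph $G$.

\section{Dense Batches and Light Spanners}
\label{sec:spanner}

This section proves a deterministic dichotomy. Either many edges of similar length have their ends near a few hubs, or all edges can be routed almost along shortest paths in a light network. Fix a metric $\sigma$ on a finite set $V$, and parameters $0<\eps<1$ and $s\ge1$.

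\begin{definition}[Dense batch]
A nonempty graph $D$ on $V$ is a \emph{dense batch} if there are $\ell>0$ and a set of \emph{hubs} $U\subseteq V$ such that $|U|\le|D|/s$, every edge of $D$ has length in $[\ell,2\ell]$, and every end of an edge of $D$ is within distance $\eps\ell$ of a hub.
\end{definition}

\begin{lemma}[Spanner Structural Lemma]
\label{lem:spanner}
Suppose that $T$ connects $G$ and that no subgraph of $G$ is a dense batch. Then there is a graph $H$ on $V$ with $\sigma(H)=O(s\eps^{-4})\,\sigma(T)$ in which the ends of every $e\in G$ are joined by a path of length at most $(1+\eps)\sigma(e)$.
\end{lemma}
\begin{proof}
We treat the trees of $T$ separately, so assume that $T$ is a tree spanning $V$. Sort the edges into classes according to $\lfloor\log_{1+\eps/10}\sigma(e)\rfloor$. By grouping the classes according to a residue, we split $G$ into $O(\eps^{-2})$ parts of the following form: the lengths lie in intervals $[\ell_a,(1+\eps/10)\ell_a)$, for $a=1,2,\dots$, with $\ell_{a+1}\ge300\ell_a/\eps$. It suffices to serve one such part with total length $O(s\eps^{-2})\sigma(T)$.

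Set $H_1=T$. Let $E_a$ consist of the edges $e$ of class $a$ whose ends are more than $(1+\eps)\sigma(e)$ apart in $H_a$, and set $H_{a+1}=H_a\cup E_a$. The final graph has the required paths, so we only need to bound $\sum_a\sigma(E_a)$.

Regard each edge as a segment of its length. We maintain a tree $R_a\subseteq H_a$, made of finitely many closed subsegments, such that every point of $V$ is within distance $\eps\ell_a/100$ of $R_a$ in $H_a$. We start from $R_1=T$ and will ensure that
\begin{equation}
\label{eq:drop}
\sigma(E_a)\le O(s\eps^{-2})\big(\operatorname{length}(R_a)-\operatorname{length}(R_{a+1})\big).
\end{equation}
Summing \eqref{eq:drop} proves the lemma. If $E_a$ is empty we keep the tree. Otherwise write $\ell=\ell_a$ and $r=\eps\ell/100$, and proceed as follows.

\emph{Trimming.}
Root $R_a$ anywhere. Let $R$ consist of the root and all points that have a descendant at distance at least $r$. Let $L$ be the number of non-root leaves of $R$. Below each of them a path of length $r$ has been removed, so we have saved at least $rL$. Give each point of $V$ an \emph{anchor} on $R$ within distance $2r$ in $H_a$. The two anchors of an edge of $E_a$ are more than
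\[
(1+\eps)\ell-4r>(1+\eps/2)\ell
\]
apart along $R$. In particular $L\ge1$. In $H_{a+1}$, the same anchors are joined by a walk of length at most $(1+\eps/10)\ell+4r\le(1+\eps/4)\ell$. Call this walk the \emph{link} of the edge.

\emph{Counting edges.}
The root, leaves and branch points divide $R$ into at most $2L$ arcs. Cut each arc into consecutive blocks of length $2\ell$, the last of which may be shorter. Call a block \emph{occupied} if it contains an anchor of an edge of $E_a$, and let $u$ be the number of occupied blocks. Split each occupied block into $O(1/\eps)$ pieces of length at most $r$. Ends anchored in the same piece are within distance $5r\le\eps\ell$ of each other, so one of them can serve as a hub for all. Since $E_a$ is not a dense batch,
\begin{equation}
\label{eq:count}
\sigma(E_a)=O(su\ell/\eps).
\end{equation}

\emph{Choosing segments.}
Disregard the first block and the last two blocks of every arc. Among the other occupied blocks, keep those whose position on the arc lies in the most popular residue class modulo $3$. In each kept block choose an anchor $p$ of an edge of $E_a$, and let $q$ be the other anchor of that edge. Associate with the edge's link the initial \emph{segment} of length $(1+\eps/2)\ell$ of the path in $R$ from $p$ to $q$.

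These closed segments are disjoint and lie in the interiors of arcs. Each $q$ lies on at most one segment, which is not its own. The resulting conflict graph has an orientation with outdegree at most one, so it is $3$-colorable. Keeping the largest color class leaves $h\ge(u-6L)/9$ segments, none of which contains the point $q$ of another.

\emph{Exchanging segments for links.}
Deleting the interiors of these segments splits $R$ into $h+1$ components. View the components as the nodes of a tree whose edges are the segments. Each of the $h$ links joins two distinct nodes, and the tree path between those nodes begins with the link's own segment.

Take a maximal forest $Q$ of links. We claim that $|Q|\ge h/2$. Let $K$ be the node set of a component of $Q$, and consider the smallest subtree containing $K$. Every link with ends in $K$ has its segment in this subtree and incident to $K$. The nodes of the subtree outside $K$ have degree at least two, so the degrees of the nodes of $K$ sum to at most $2(|K|-1)$. Summing over the components of $Q$ gives $h\le2|Q|$.

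Extend $Q$ by segments to a spanning tree on the $h+1$ nodes. Exactly $|Q|$ segments are left out. The components, the retained segments and the links of $Q$ thus form a connected subset of $H_{a+1}$ that is shorter than $R$ by at least $|Q|\eps\ell/4$. Break any cycles in it by deleting very short open intervals, and call the result $R_{a+1}$. Every point of $V$ is within distance $3\ell\le\eps\ell_{a+1}/100$ of $R_{a+1}$. The total saving is at least
\[
\frac{\eps\ell L}{100}+\frac{\eps\ell\max\{u-6L,0\}}{72}=\Omega(\eps\ell u).
\]
Together with \eqref{eq:count}, this gives \eqref{eq:drop}.
\end{proof}

\section{Cut Metrics and Random Edge Sets}
\label{sec:cuts}

Let $T$ connect a graph $G$ on $V$, and let $B=G_\delta$ for some $0<\delta<1$. An adversary sees $B$ and then chooses a cut metric $\rho$ on $V$. Her only restriction is that $\rho(e)\le b(e)$ for $e\in T$, where the bounds $b(e)$ are fixed in advance. Put
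\[
W=\E\rho(G)+b(T),\qquad \xi_e=\one[e\in B]-\delta\quad(e\in G).
\]
We may assume $W>0$. We will show that $\E\rho(B)$ is a small fraction of $W$ when $\delta$ is small.

The difficulty is that $\rho(e)$ may owe its mean to very rare events. We therefore split it into bands, where band $k$ roughly corresponds to events of probability $2^{-k}$. We then bound the correlation of each band with $\xi$.

\subsection{Tails and Bands}

For a bounded random variable $f\ge0$ and $\Lambda\ge1$, consider the closed convex set
\[
K_f=\{(x,y)\in\mathbb{R}^2:\ y\ge0,\ x\ge\E(f-\Lambda y)_+\}.
\]
Its nearest point to the origin has the form $v(f)=(\E(f-\tau)_+,\,\tau/\Lambda)$. Denote this threshold $\tau$ by $\tau_\Lambda(f)$, and define
\[
N_\Lambda(f)=|v(f)|_2,\qquad \tail_\Lambda f=(f-\tau_\Lambda(f))_+.
\]

\begin{lemma}
\label{lem:tails}
The following hold for bounded nonnegative random variables.
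\begin{enumerate}
\item[(a)] $\E\tail_\Lambda f$ and $\tau_\Lambda(f)/\Lambda$ are at most $N_\Lambda(f)$, and $N_\Lambda(f)\le\min\{\E f,\ (\sup f)/\Lambda\}$.
\item[(b)] If $f\le\sum_jf_j$ and $L=\sum_jN_\Lambda(f_j)$, then $N_\Lambda(f)\le L$ and
\[
\E\Big|\tail_\Lambda f-\sum_j\tail_\Lambda f_j\Big|\le5\sqrt{L\,(L-N_\Lambda(f))}.
\]
\item[(c)] If $N_\Lambda(f)\le1$ and $0\le\theta\le\Lambda$, then $\E\min\{\tail_\Lambda f,\theta\}\le\sqrt{3\theta/\Lambda}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (a) follows from the definition, since $K_f$ contains $(\E f,0)$ and $(0,(\sup f)/\Lambda)$.

For (b), put $\tau'=\sum_j\tau_\Lambda(f_j)$ and $h=(f-\tau')_+$. Then $h\le\sum_j\tail_\Lambda f_j$. So the points $v'=(\E h,\tau'/\Lambda)$ and $v''=\sum_jv(f_j)$ both lie in $K_f$ and have norm at most $L$. This gives $N_\Lambda(f)\le L$. By convexity, every $v\in K_f$ satisfies $|v-v(f)|_2^2\le|v|_2^2-|v(f)|_2^2$. Hence $v'$ and $v''$ are within distance $\Delta=\sqrt{2L(L-N_\Lambda(f))}$ of $v(f)$. Each of $h-\tail_\Lambda f$ and $\sum_j\tail_\Lambda f_j-h$ has constant sign, so their mean absolute values are at most $\Delta$ and $2\Delta$ respectively.

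For (c), write $v(f)=(x,y)$ and $w=\E\min\{\tail_\Lambda f,\theta\}\le x$. Raising the threshold by $\theta$ shows that $(x-w,\,y+\theta/\Lambda)\in K_f$. By minimality,
\[
w^2\le2xw-w^2\le2y\theta/\Lambda+(\theta/\Lambda)^2\le3\theta/\Lambda.\qedhere
\]
\end{proof}

For any pair $e$ of points, its $k$th \emph{band} is
\[
\beta_k(e)=\tail_{2^k}\rho(e)-\tail_{2^{k+1}}\rho(e).
\]
Fix an integer $k$ larger than a sufficiently large absolute constant. Write $\beta=\beta_k$, and set
\[
\Lambda=2^k,\qquad\eps=k^{-4},\qquad s=k^{35},\qquad\lambda=k^{56}.
\]
For pairs of distinct points, define the deterministic length
\[
\sigma(e)=N_\lambda(\rho(e))+N_\Lambda(\rho(e))+N_{2\Lambda}(\rho(e))+\kappa,
\]
where $\kappa>0$. Each of the four terms obeys the triangle inequality, by Lemma~\ref{lem:tails}(b), so $\sigma$ is a metric. For small enough $\kappa$, part (a) gives
\begin{gather}
\sigma(G)\le4W,\qquad\sigma(T)\le4W/\lambda,\label{eq:light}\\
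|\beta(e)|\le2\Lambda\sigma(e),\qquad\E|\beta(e)|\le\sigma(e).\label{eq:band}
\end{gather}
Since $\rho(e)\le\lambda\sigma(e)+\tail_\lambda\rho(e)$, Markov's inequality gives
\begin{equation}
\label{eq:markov}
\Pr[\rho(e)>t]\le2L/t\qquad\text{whenever }\sigma(e)\le L\text{ and }t\ge2\lambda L.
\end{equation}
Finally, let $P$ be a walk between the ends of $e$ with $\sigma(P)\le(1+4\eps)\sigma(e)$. In each of the four terms of $\sigma$, the length of $P$ exceeds that of $e$ by at most $4\eps\sigma(e)$. Applying Lemma~\ref{lem:tails}(b) at $\Lambda$ and at $2\Lambda$ yields
\begin{equation}
\label{eq:additive}
\E\Big|\beta(e)-\sum_{e'\in P}\beta(e')\Big|=O(\sqrt\eps)\,\sigma(e)=O(k^{-2})\,\sigma(e).
\end{equation}
In the next two lemmas, dense batches are defined with respect to these $\sigma$, $\eps$ and $s$.

\subsection{Sparse Edges}

\begin{lemma}
\label{lem:sparse}
If $G'\subseteq G$ contains no dense batch, then $\E\sum_{e\in G'}\xi_e\beta(e)\le O(k^{-2})W$.
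\end{lemma}
\begin{proof}
Route the edges of $G'$ along simple paths in the graph $H$ given by Lemma~\ref{lem:spanner}. By \eqref{eq:light}, $\sigma(H)=O(k^{35+16-56})W=O(k^{-5})W$. For $h\in H$, let $n_h$ be the number of edges routed through $h$, and let $\Xi_h$ be the sum of their variables $\xi_e$. Then $\sum_hn_h\sigma(h)=O(W)$. By \eqref{eq:additive}, it suffices to bound $\sum_h\E[\Xi_h\beta(h)]$.

The paths do not depend on $B$. Hoeffding's inequality therefore gives $\Pr[|\Xi_h|>t\sqrt{n_h}]\le2\exp(-2t^2)$. With \eqref{eq:band},
\[
\E[\Xi_h\beta(h)]\le\sqrt{kn_h}\,\sigma(h)+2\Lambda\sigma(h)\,\E\big(|\Xi_h|-\sqrt{kn_h}\big)_+
=O(\sqrt{kn_h})\,\sigma(h).
\]
By Cauchy--Schwarz, the sum over $h$ is $O(\sqrt{k\,\sigma(H)\,W})=O(k^{-2})W$.
\end{proof}

\subsection{Dense Batches}

On a dense batch, we show that the band has an approximate description that is too short to correlate much with $\xi$.

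\begin{lemma}
\label{lem:dense}
If $D\subseteq G$ is a dense batch, then $\E\sum_{e\in D}\xi_e\beta(e)\le O(k^{-2})\sigma(D)$.
\end{lemma}
\begin{proof}
Let $m=|D|$ and let $U$ be the set of hubs. Rescale $\rho$ and $\sigma$ so that $\ell=1/3$. We must prove a bound of $O(k^{-2})m$.

\emph{Moving to the hubs.}
For $e\in D$, let $\bar e$ join hubs nearest to its two ends. These hubs are distinct, and $\sigma(\bar e)\le1$. The walk between the ends of $e$ through $\bar e$ has length at most $\sigma(e)+4\eps\ell$. Its first and last steps have length at most $\eps\ell$. So \eqref{eq:band} and \eqref{eq:additive} give $\E|\beta(e)-\beta(\bar e)|=O(k^{-2})$.

Put $f_e=\rho(\bar e)$ and $\theta=\eps\Lambda$, and define the deterministic function
\[
\psi_e(t)=\big(t-\tau_\Lambda(f_e)-\theta\big)_+-\big(t-\tau_{2\Lambda}(f_e)-\theta\big)_+.
\]
It is $1$-Lipschitz, zero on $[0,\theta]$, constant on $[3\Lambda,\infty)$, and at most $2\Lambda$ in absolute value. Also $\E|\psi_e(f_e)|\le1$. By Lemma~\ref{lem:tails}(c), $\E|\beta(\bar e)-\psi_e(f_e)|=O(k^{-2})$. It therefore suffices to bound $\E\sum_e\xi_e\psi_e(f_e)$.

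\emph{Choosing centers.}
Consider the graph of the $m$ edges $\bar e$ on $U$, with distance measured in hops, and let $r=3k^5$. Call a ball \emph{removable} if its radius is at most $r$ and its number of outgoing edges is at most $\eps$ times its number of internal edges. As long as the remaining graph has a removable ball, remove that ball as a \emph{cluster} and discard its outgoing edges. At most $\eps m$ edges are discarded. They contribute at most $\eps m$ to our sum, and we ignore them from now on.

In the graph that remains, every ball of radius $r$ has at least $(1+\eps)^{r-1}\ge\Lambda^2$ internal edges. Take a maximal family of disjoint such balls, and call their centers \emph{global}. There are at most $m/\Lambda^2$ global centers, and each remaining vertex is within $2r$ hops of one.

For $u\in U$, let $z(u)$ be the center of its cluster if it has one, and a nearest global center otherwise. Then $\sigma(u,z(u))\le2r$. None of these choices depends on $B$. Put $\gamma=\eps^2\Lambda$, and call $u$ \emph{exceptional} if $\rho(u,z(u))>\gamma$. By \eqref{eq:markov}, this has probability at most $q=4r/\gamma=12k^{13}/\Lambda$.

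\emph{Sketches.}
Given $\rho=\sum_Ay_A|\one_A(\cdot)-\one_A(\cdot)|$, draw independent Poisson variables $P_A$ with means $y_A/\Lambda$. Give each vertex $u$ the bit $\sum_{A\ni u}P_A\bmod2$. The bits of $u$ and $v$ differ with probability
\[
\tfrac12\big(1-\exp(-2\rho(u,v)/\Lambda)\big).
\]
As a function of the distance, this is increasing and has slope $\Omega(1/\Lambda)$ on $[0,4\Lambda]$. Repeat the experiment $k^{18}$ times, and call the resulting string the \emph{sketch} of $u$. By Hoeffding's inequality, two sketches determine $\min\{\rho(u,v),4\Lambda\}$ to within $\gamma$, except with conditional probability $2\exp(-\Omega(k^{18}\eps^4))\le\Lambda^{-2}$.

Let $J$ record the set of exceptional vertices. Let it also record the sketches of these vertices, of their centers, and of all global centers. Since $|U|\le m/s$,
\begin{equation}
\label{eq:code}
\mathcal H(J)\le|U|\,q\,(1+\ln(1/q))+k^{18}\big(2q|U|+m/\Lambda^2\big)=O(k^{-4})\,m/\Lambda.
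\end{equation}

\emph{Decoding.}
Represent $u$ by itself if it is exceptional, and by $z(u)$ otherwise. If both ends of $\bar e$ have the same representative, put $\hat f_e=0$. If not, $J$ contains the sketches of both representatives. Indeed, either both ends have global centers, or they lie in one cluster and at least one is exceptional. In this case let $\hat f_e$ be the distance estimated from the two sketches.

Except with probability $\Lambda^{-2}$, we have $|\hat f_e-\min\{f_e,4\Lambda\}|\le3\gamma$. Set $a_e=\psi_e(\hat f_e)$, which is a function of $J$. When the estimate succeeds, $|a_e-\psi_e(f_e)|\le3\gamma$. If in addition $f_e\le\theta/2$, both terms vanish. Hence, by \eqref{eq:markov},
\[
\E|a_e-\psi_e(f_e)|\le3\gamma\cdot\frac4\theta+4\Lambda\cdot\Lambda^{-2}=O(\eps).
\]
In particular $\E\sum_ea_e^2\le2\Lambda\sum_e\E|a_e|=O(\Lambda m)$. Lemma~\ref{lem:entropy} and \eqref{eq:code} now give $\E\sum_e\xi_ea_e\le O(k^{-2})m$. Replacing each $a_e$ by $\psi_e(f_e)$ changes this by $O(\eps m)$.
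\end{proof}

\subsection{Summing the Bands}

\begin{theorem}
\label{thm:cuts}
For every $\eta>0$ there is $\delta\in(0,1)$, depending only on $\eta$, such that in the setting of this section
\[
\E\rho(B)\le\eta\,\big(\E\rho(G)+b(T)\big).
\]
\end{theorem}
\begin{proof}
For each large $k$, remove dense batches from $G$ until none remains. Lemmas~\ref{lem:sparse} and~\ref{lem:dense}, together with \eqref{eq:light}, give $\E\sum_{e\in G}\xi_e\beta_k(e)\le O(k^{-2})W$.

By Lemma~\ref{lem:tails}(a), the tails tend to zero in mean. So for every $k_0$,
\[
\rho(e)=\min\{\rho(e),\tau_{2^{k_0}}(\rho(e))\}+\sum_{k\ge k_0}\beta_k(e),
\]
with convergence in mean. The first term lies between $0$ and $2^{k_0}\E\rho(e)$. Its product with $\xi_e$ therefore has mean at most $\delta2^{k_0}\E\rho(e)$. Thus, for large $k_0$,
\[
\E\rho(B)=\delta\,\E\rho(G)+\E\sum_{e\in G}\xi_e\rho(e)\le\big(\delta+\delta2^{k_0}+O(1/k_0)\big)W.
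\]
Choose first $k_0$ and then $\delta$.
\end{proof}

\section{A Constant Competitive Ratio}
\label{sec:ratio}

We now return to the metric $d$ and explain where cut metrics come from. Let $V$ be a finite set of at least two points, and let $L_0\subseteq\mathbb{R}^V$ be the space of vectors with sum zero. The $1$-Lipschitz functions in $L_0$ form a full-dimensional polytope $\mathcal P$. For almost every $z\in L_0$, a unique vertex $\varphi_z$ of $\mathcal P$ satisfies $\langle z,\varphi_z\rangle=\|z\|$.

\begin{lemma}[Gaussian Structural Lemma]
\label{lem:gauss}
Let $K$ be a connected graph on $V$, and let $Z=\sum_{e\in K}w_eg_em_e$ with all $w_e>0$. Then there is a cut metric $\rho$ on $V$ such that
\[
\E\big[g_e\langle m_e,\varphi_Z\rangle\big]=w_e\,\rho(e)\qquad\text{for all }e\in K.
\]
\end{lemma}
\begin{proof}
Since $K$ is connected, $Z$ has a Gaussian density on $L_0$. Shifting $g_e$ shows that the left side equals $w_e$ times the derivative at $t=0$ of $\E\langle m_e,\varphi_{Z+tm_e}\rangle$.

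The map $z\mapsto\varphi_z$ is constant inside the normal cone of each vertex of $\mathcal P$. The cones of $\varphi$ and $\varphi'$ share a wall of codimension one exactly when $[\varphi,\varphi']$ is an edge of $\mathcal P$. That wall is orthogonal to $\varphi'-\varphi$, and crossing it in this direction changes the map by $\varphi'-\varphi$. By the divergence theorem on each cone, the derivative equals
\[
\rho(e):=\sum_{[\varphi,\varphi']}\omega_{\varphi,\varphi'}\,\frac{\langle m_e,\varphi'-\varphi\rangle^2}{|\varphi'-\varphi|_2},
\]
where $\omega_{\varphi,\varphi'}\ge0$ is the integral of the density over the wall.

The constraints that are tight along an edge of $\mathcal P$ have rank $|V|-2$. The corresponding pairs therefore form a graph on $V$ with exactly two components, $A$ and $V\setminus A$, and $\varphi'-\varphi$ is constant on each. So every term of $\rho$ is a nonnegative multiple of the metric of one cut.
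\end{proof}

\begin{lemma}
\label{lem:half}
There is an absolute constant $\delta\in(0,1)$ such that $\E\Gau(G_\delta)\le\frac12\Gau(G)$ for every graph $G$ in every metric space.
\end{lemma}
\begin{proof}
Take $\delta$ from Theorem~\ref{thm:cuts} with $\eta=1/256$, and take $T$ from Lemma~\ref{lem:forest}. For $\kappa>0$ and each fixed $B\subseteq G$, apply Lemma~\ref{lem:gauss} to
\[
Z=\sum_{e\in B}g_em_e+\frac1{16}\sum_{e\in G}g'_em_e+\frac1{16}\sum_{e\in T}g''_em_e+\kappa\sum_{e\in\binom V2}g'''_em_e,
\]
where all the Gaussians are independent. Since $\varphi_Z$ is $1$-Lipschitz, the resulting cut metric satisfies
\[
\rho(G)\le16\Gau(G),\qquad\rho(e)\le16\,d(e)\quad(e\in T).
\]
By Jensen's inequality,
\[
\Gau(B)\le\E\|Z\|=\E\langle Z,\varphi_Z\rangle\le\rho(B)+\frac{\Gau(G)+d(T)}{16}+\kappa\sum_{e\in\binom V2}d(e).
\]
Now let $B=G_\delta$. Theorem~\ref{thm:cuts}, with $b=16d$, gives $\E\rho(B)\le(\Gau(G)+d(T))/16$. Use $d(T)\le3\Gau(G)$ and let $\kappa\to0$.
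\end{proof}

\begin{theorem}[Subsampling inequality]
\label{thm:subsample}
There are absolute constants $C,c>0$ such that, for every graph $G$ in every metric space and every $0<p\le1$,
\[
\E\Rad(G_p)\le C\,p^c\,\Rad(G).
\]
\end{theorem}
\begin{proof}
Define $c$ by $\delta^c=1/2$. Iterating Lemma~\ref{lem:half} gives $\E\Gau(G_{\delta^j})\le2^{-j}\Gau(G)$. By monotonicity, $\E\Gau(G_p)\le2p^c\Gau(G)$, and hence
\begin{equation}
\label{eq:decay}
\E\Rad(G_p)\le3p^c\Gau(G).
\end{equation}
To bound $\Gau(G)$, write $g_e=\operatorname{sign}(g_e)\int_0^\infty\one[|g_e|>t]\,dt$, and put $p(t)=\Pr[|g_e|>t]\le\exp(-t^2/2)$. For any $t_0>0$, the triangle inequality and \eqref{eq:decay} give
\[
\Gau(G)\le\int_0^\infty\E\Rad(G_{p(t)})\,dt\le t_0\Rad(G)+3\Gau(G)\int_{t_0}^\infty\exp(-ct^2/2)\,dt.
\]
Choose $t_0$ so that the last integral is at most $1/6$. Then $\Gau(G)\le2t_0\Rad(G)$, and \eqref{eq:decay} proves the theorem with $C=6t_0$.
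\end{proof}

\begin{theorem}[Main theorem]
\label{thm:main}
In the prophet secretary model, Algorithm~\ref{alg:main} is $O(1)$-competitive from one sample per distribution. The constant does not depend on $n$, the metric, the servers or the distributions.
\end{theorem}
\begin{proof}
Apply Theorem~\ref{thm:subsample} to each realization of the graph in Lemma~\ref{lem:reduction}. This gives
\[
\E[\ALG]\le\Big(1+16\,C\sum_{j\ge0}2^{-cj}\Big)\E[\OPT]=\Big(1+\frac{16\,C}{1-2^{-c}}\Big)\E[\OPT].\qedhere
\]
\end{proof}

\section{An Impossibility Result}
\label{sec:impossible}

Algorithm~\ref{alg:main} uses the index of a request only to decide which sample to retire. This information cannot be dropped. The proof adapts the usual lower bound for the uniform metric (see~\cite{Rag}).

\begin{theorem}
Suppose the algorithm receives $Y_1,\dots,Y_n$, but at step $t$ sees only the point $X_{\pi(t)}$ and not the index $\pi(t)$. Then its competitive ratio is at least $(\ln n-2)/2$.
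\end{theorem}
\begin{proof}
Take the uniform metric on $\{0,1,\dots,n\}$, with servers at $1,\dots,n$. Choose $u\in[n]$ uniformly at random. Let $\F_u$ be uniform on $\{0,u\}$, and let $\F_i$ be the point mass at $i$ for $i\ne u$. For every $u$ we have $\E[\OPT]=1/2$.

Condition on $Y_u=u$ and $X_u=0$, an event of probability $1/4$. The samples then reveal nothing about $u$. When $j$ requests remain, the request at $0$ has already arrived with probability $1-j/n$. In that case $j+1$ points of $[n]$ have not yet been requested, and given the history, the next request is uniform among them. Only $j$ servers are free, so it costs $1$ with probability at least $1/(j+1)$. The conditional expected cost is therefore at least
\[
\sum_{j=1}^{n-1}\frac{1-j/n}{j+1}\ge\ln n-2.
\]
Hence some value of $u$ gives an instance with $\E[\ALG]\ge(\ln n-2)/4$.
\end{proof}

\end{document}
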